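\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\underline{\emph{Step #1.}}}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Sequentially continuous evolution in Lie groups:\\ semiregularity does not imply regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
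\maketitle

\begin{abstract}
A Lie group modelled on a locally convex space is regular, in the sense of Milnor, if the equation $\eta'=\eta.\xi$ is solvable for every smooth curve $\xi$ in the Lie algebra (semiregularity) and the solution depends smoothly on $\xi$. Hanusch proved that on Fr\'echet spaces the second requirement follows from the first. We show that this fails for general complete model spaces. On $C_c^\infty(\R)$ with the Whitney topology, we construct a Lie group which is semiregular, and even regular in the convenient sense, but whose evolution map is nowhere continuous. A second group on the same space has an exponential function which is sequentially continuous and nowhere continuous. In the positive direction, we prove that a Lie group modelled on a complete LB-space is regular as soon as it is $C^k$-semiregular for some finite $k$.

\vskip 5pt
\noindent\textbf{Keywords:} Infinite-dimensional Lie group, regularity, exponential function, sequential equicontinuity, continuous inverse algebra.

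\vskip 5pt
\noindent\textbf{AMS 2020 subject classification:} 22E65, 46A13, 46H05, 58B25.
\end{abstract}

\section{Introduction}

The purpose of this paper is to decide whether, in an infinite-dimensional Lie group, the solvability of the left invariant differential equations forces their solutions to depend smoothly on the data. We show that it does not, even if the model space is complete. We also show that the exponential function of such a group may exist without being continuous at any point.

Milnor \cite{Milnor} called a Lie group $G$ with Lie algebra $\g$ \emph{regular} if two conditions hold. First, the problem
\begin{equation}\label{eq:ivp}
\eta'(t)=\eta(t).\xi(t),\qquad \eta(0)=e,
\end{equation}
has a solution for every $\xi\in C^\infty([0,1],\g)$. Second, the evolution map $\evol\colon\xi\mapsto\eta(1)$ is smooth. Regularity is the standard hypothesis under which one passes from Lie algebras to Lie groups (see \cite{GNbook,Neeb}). For a long time no non-regular group with a complete model space was known. Han and Saluta \cite{HS} have recently constructed such groups, including one without exponential function. In their examples it is the first condition that fails.

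The first condition alone is called \emph{semiregularity}, and several results reduce the distance between it and regularity. Gl\"ockner \cite{Gloeckner} proved that, in a semiregular group, $\evol$ is continuous if it is continuous at one point, and smooth if it is $C^1$. Hanusch \cite{Hanusch1} proved that, if $\g$ is Mackey complete, continuity already implies that $\evol$ is $C^1$. In \cite{Hanusch2} he showed that $\evol$ is always continuous along Mackey convergent sequences, and deduced that semiregular Fr\'echet--Lie groups are regular. These works leave open whether continuity is automatic in general, that is, whether Milnor's second condition is redundant. A related question is whether, for a Lie group in Milnor's sense, regularity follows from the weaker notion of Kriegl and Michor \cite{KM}, which only asks $\evol$ to preserve smooth curves. To our knowledge, no counterexample to either implication was known, and no discontinuous exponential function was known.

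Our approach comes from the work of Federico and Rosestolato \cite{FR} on operator semigroups. They observed that \emph{sequential} equicontinuity can replace equicontinuity in the generation of semigroups; for instance, $e^{tB}$ exists whenever the powers of $B$ are sequentially equicontinuous on a sequentially complete space. This hypothesis survives if the topology is weakened without changing the convergent sequences, whereas equicontinuity may be lost. They showed that this happens for the heat semigroup on $C_b(\R)$. We use both observations, with the $m$-fold products of an algebra $A$ in place of the powers of $B$, and with the group $1+A$ in place of the semigroup.

The new difficulty is that the weaker topology must keep the group operations smooth. Multiplication and inversion involve only binary products and powers, while the solution of \eqref{eq:ivp} involves arbitrarily long ordered products. We construct nilpotent Fr\'echet algebras $A_n$ in which binary products and all powers lose one derivative, but ordered products lose a number of derivatives that is unbounded in $n$. The construction rests on a counting argument in the free algebra. On $\bigoplus_nA_n$ we then admit only those seminorms whose order does not depend on $n$.

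Some ingredients have precedents. An algebra in which powers are controlled and long products are not was given by \.Zelazko \cite{Zelazko}, and groups $1+A$ with $A$ a graded nil algebra are used in \cite{HS}. Our count is related to the fact that symmetric algebras preserve subexponential growth (cf.\ \cite{Smith}). The spanning property of iterated integrals that we use is classical in the theory initiated by Chen \cite{Chen}.

The paper is arranged as follows. Section \ref{sec:not} fixes the terminology.

In Section \ref{sec:theory} we introduce algebras with sequentially equicontinuous products. We prove that the associated groups are semiregular and that their evolution maps preserve convergent sequences and smooth curves (Theorem \ref{th:gen} and Proposition \ref{prop:semi}). We then consider arbitrary Lie groups modelled on complete LB-spaces, and show that for them $C^k$-semiregularity with $k$ finite implies regularity (Theorem \ref{th:LB}). Earlier criteria in this class concern ascending unions of Banach--Lie groups \cite{Dahmen} or Silva spaces \cite{Gloeckner}, under additional hypotheses.

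Section \ref{sec:alg} contains the counting argument (Lemma \ref{lem:count}) and the construction of the algebra. We show there that the underlying space is a complemented subspace of $C_c^\infty(\R)$ with the Whitney topology (Proposition \ref{prop:whitney}).

Section \ref{sec:appl} contains the main result (Theorem \ref{th:main} and Corollary \ref{cor:whitney}). It provides two semiregular groups that are regular in the sense of Kriegl and Michor and not in the sense of Milnor. The exponential function of the first is a global diffeomorphism, and that of the second is nowhere continuous.

\section{Notation}\label{sec:not}

\begin{enumerate}[(N1)]
\item We set $\N\coloneqq\{0,1,2,\ldots\}$ and $I\coloneqq[0,1]$. Vector spaces are real and locally convex spaces are Hausdorff. The set of continuous seminorms on $X$ is denoted by $\mathcal P_X$.

\item Smooth maps and Lie groups are understood as in \cite{GNbook,Milnor,Neeb}. Thus $f$ is $C^1$ if it is continuous and its directional derivative $df(x,y)$ exists and is jointly continuous, and $f$ is $C^{r+1}$ if it is $C^1$ and $df$ is $C^r$.

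\item For $k\in\N\cup\{\infty\}$, the space $C^k(I,X)$ carries the topology of uniform convergence of each derivative of order at most $k$.

\item For a $C^1$ curve $\eta$ in a Lie group $G$ we write $\delta\eta\coloneqq\eta^{-1}.\eta'$. The group is \emph{$C^k$-semiregular} if \eqref{eq:ivp} has a $C^1$ solution for every $\xi\in C^k(I,\g)$. The solution is unique and of class $C^{k+1}$. It is denoted by $\Evol(\xi)$, and $\evol(\xi)\coloneqq\Evol(\xi)(1)$.

\item A $C^k$-semiregular group is \emph{$C^k$-regular} if $\evol\colon C^k(I,\g)\to G$ is smooth. The prefix is omitted when $k=\infty$. A semiregular group is \emph{conveniently regular} if $\evol$ maps smooth curves in $C^\infty(I,\g)$ to smooth curves in $G$ (cf.\ \cite[Sec.\ 38]{KM}).

\item An \emph{exponential function} is a map $\exp\colon\g\to G$ such that, for every $x$, the curve $t\mapsto\exp(tx)$ is a smooth one-parameter subgroup with derivative $x$ at $0$. No continuity in $x$ is required. It is unique if it exists, and in a semiregular group it is the restriction of $\evol$ to constant curves.

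\item An \emph{LB-space} is a locally convex inductive limit of a sequence of Banach spaces.
\end{enumerate}

\section{Sequential equicontinuity and the evolution map}\label{sec:theory}

In this section we first solve \eqref{eq:ivp} under a purely sequential hypothesis. We then identify a class of model spaces on which sequential information is enough to obtain continuity.

\subsection{Algebras with sequentially equicontinuous products}

The following assumption stands in this subsection and in the next one.

\begin{Assumption}\label{ass:A}
$A$ is a sequentially complete locally convex space with a continuous associative bilinear product. Every element of $G_A\coloneqq1+A$ is invertible in the unitization $\R\oplus A$, and the map $A\to A$, $x\mapsto(1+x)^{-1}-1$, is smooth.
\end{Assumption}

Then $G_A$ is a Lie group with global chart $1+x\mapsto x$. Its Lie algebra is $A$, and \eqref{eq:ivp} reads $\eta'=\eta\xi$, $\eta(0)=1$.

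Let $\ell^\infty(A)$ be the space of bounded sequences in $A$, with the topology of uniform convergence. For $m\geq1$, define
\[
\mu_m\colon\ell^\infty(A)\to A,\qquad (x_1,x_2,\ldots)\mapsto x_1x_2\cdots x_m.
\]
We apply the notion of \cite{FR} to this family, at the origin.

\begin{Definition}\label{def:seq}
The algebra $A$ has \emph{sequentially equicontinuous products} if, for every sequence $\{\mathbf x_j\}$ converging to $0$ in $\ell^\infty(A)$,
\[
\lim_{j\to+\infty}\ \sup_{m\geq1}\,p(\mu_m(\mathbf x_j))=0\qquad\forall p\in\mathcal P_A.
\]
\end{Definition}

\begin{Remark}\label{rem:mconvex}
Equicontinuity of $\{\mu_m\}$ at $0$ means that every neighborhood $U$ of $0$ contains $\bigcup_mV^m$ for some neighborhood $V$ of $0$. Equivalently, $A$ is locally m-convex, that is, its topology is defined by submultiplicative seminorms. Gl\"ockner and Neeb \cite{GN} proved that, if a Mackey complete, unital, locally m-convex algebra has an open unit group, then this group is a regular Lie group.
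\end{Remark}

\begin{Lemma}\label{lem:bound}
Let $A$ have sequentially equicontinuous products. For every bounded set $B\subset A$ and every $p\in\mathcal P_A$, there exists $C>0$ such that
\[
p(x_1\cdots x_m)\leq C^m\qquad\forall m\geq1,\ \forall x_1,\ldots,x_m\in B.
\]
\end{Lemma}
\begin{proof}
Otherwise, for every $j\geq1$ there are $m_j$ and $x^j_1,\ldots,x^j_{m_j}\in B$ with $p(x^j_1\cdots x^j_{m_j})>j^{m_j}$. Then $\mathbf x_j\coloneqq j^{-1}(x_1^j,\ldots,x^j_{m_j},0,\ldots)$ converges to $0$ in $\ell^\infty(A)$, while $p(\mu_{m_j}(\mathbf x_j))>1$.
\end{proof}

\subsection{Generation of evolutions}

For $\xi_1,\ldots,\xi_m\in C(I,A)$ and $t\in I$, consider the iterated Riemann integral
\[
D_m(\xi_1,\ldots,\xi_m)(t)\coloneqq\int_{0\leq t_1\leq\cdots\leq t_m\leq t}\xi_1(t_1)\cdots\xi_m(t_m)\,dt_1\cdots dt_m.
\]
It exists by sequential completeness, and $D_m\colon C(I,A)^m\to C(I,A)$ is continuous and $m$-linear.

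\begin{Theorem}\label{th:gen}
Let $A$ have sequentially equicontinuous products. Then the following hold.
\begin{enumerate}[(i)]
\item $G_A$ is $C^0$-semiregular, and
\begin{equation}\label{eq:dyson}
\Evol(\xi)=1+\sum_{m\geq1}D_m(\xi,\ldots,\xi)\qquad\forall\xi\in C(I,A).
\end{equation}
\item The map $\evol\colon C(I,A)\to G_A$ is sequentially continuous.
\item The map $\evol$ sends smooth curves in $C(I,A)$ to smooth curves. In particular, $G_A$ is conveniently regular.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $B\subset A$ be bounded, let $p\in\mathcal P_A$, and let $C$ be as in Lemma \ref{lem:bound}. If $\xi_1,\ldots,\xi_m$ take values in $B$, then
\begin{equation}\label{eq:factorial}
\sup_{t\in I}p\big(D_m(\xi_1,\ldots,\xi_m)(t)\big)\leq\frac{C^m}{m!}.
\end{equation}

\emph{(i)} By \eqref{eq:factorial}, the series in \eqref{eq:dyson} converges in $C(I,A)$, uniformly for $\xi$ in bounded sets. Termwise integration shows that the right-hand side $\eta$ of \eqref{eq:dyson} satisfies $\eta(t)=1+\int_0^t\eta(s)\xi(s)ds$. Hence $\eta$ is $C^1$ and solves \eqref{eq:ivp}.

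\emph{(ii)} On each bounded set, $\evol$ is a uniform limit of continuous maps. The claim follows because convergent sequences are bounded.

\emph{(iii)} Let $u\mapsto\xi_u$ be a smooth curve in $C(I,A)$, let $i\in\N$, and let $K\subset\R$ be a compact interval. The values $\partial_u^j\xi_u(t)$, for $j\leq i$, $u\in K$, $t\in I$, form a bounded set $B$. By the Leibniz rule, $\partial_u^iD_m(\xi_u,\ldots,\xi_u)$ is a sum of $m^i$ terms to which \eqref{eq:factorial} applies. Since $\sum_mm^iC^m/m!<+\infty$, every differentiated series converges uniformly on $K$. Therefore $u\mapsto\evol(\xi_u)$ is smooth.
\end{proof}

The usual device of adding time as a variable turns certain non-autonomous equations into autonomous ones. We need it in the following form.

\begin{Proposition}\label{prop:semi}
Let $A$ have sequentially equicontinuous products. Let $\{\alpha_t\}_{t\in\R}$ be a one-parameter group of algebra automorphisms of $A$ such that $(t,x)\mapsto\alpha_tx$ is smooth. Then the Lie group $H_A\coloneqq G_A\rtimes_\alpha\R$ is $C^0$-semiregular, and its evolution map on $C(I,A\times\R)$ preserves convergent sequences and smooth curves. Moreover,
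\begin{equation}\label{eq:expH}
\exp_{H_A}(x,s)=\big(\evol_{G_A}(t\mapsto\alpha_{st}x),\,s\big)\qquad\forall(x,s)\in A\times\R.
\end{equation}
\end{Proposition}
\begin{proof}
The product is $(g,s)(g',s')=(g\,\alpha_s(g'),s+s')$, where $\alpha_s(1)=1$. Hence a $C^1$ curve $(\eta,\sigma)$ in $H_A$ satisfies $\delta(\eta,\sigma)=(\alpha_{-\sigma}(\delta\eta),\sigma')$. Given $(\xi,\theta)\in C(I,A\times\R)$, set $\sigma(t)\coloneqq\int_0^t\theta$ and $\Gamma(\xi,\theta)(t)\coloneqq\alpha_{\sigma(t)}\xi(t)$. Then
\[
\Evol_{H_A}(\xi,\theta)=\big(\Evol_{G_A}(\Gamma(\xi,\theta)),\,\sigma\big).
\]
The map $\Gamma\colon C(I,A\times\R)\to C(I,A)$ is smooth, because composition with a smooth map is smooth on spaces of continuous curves over $I$ (see \cite{GNbook}). All the claims now follow from Theorem \ref{th:gen}.
\end{proof}

\subsection{Lie groups modelled on LB-spaces}

In this subsection $G$ is an arbitrary Lie group. We recall the known results that we use.

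\begin{Theorem}[Gl\"ockner, Hanusch]\label{th:known}
Let $k\in\N\cup\{\infty\}$ and let $G$ be $C^k$-semiregular.
\begin{enumerate}[(i)]
\item If $\mathcal B\subset C^k(I,\g)$ is bounded and $U$ is a neighborhood of $e$, then $\evol(\eps\mathcal B)\subset U$ for all sufficiently small $\eps>0$.
\item If $k\geq1$, $\g$ is complete, and $\evol\colon C^k(I,\g)\to G$ is continuous at $0$, then $G$ is $C^k$-regular.
\end{enumerate}
\end{Theorem}

Part (i) is the Mackey continuity of \cite[Theorem C]{Hanusch2}, taken at the zero curve. Part (ii) combines \cite[Theorems D and E]{Gloeckner} with \cite[Theorem 4]{Hanusch1}. Hanusch uses right logarithmic derivatives; one passes to left ones by replacing $\xi$ with $-\xi$ and $\eta$ with $\eta^{-1}$.

\begin{Theorem}\label{th:LB}
Let $\g$ be a complete LB-space and let $G$ be $C^k$-semiregular for some $k\in\N$. Then $G$ is $C^{k+1}$-regular, and hence regular.
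\end{Theorem}
\begin{proof}
Being an LB-space, $\g$ is bornological and has an increasing sequence $\{B_n\}_{n\geq1}$ of closed, absolutely convex, bounded sets such that every bounded set lies in some $B_n$. Given $p_1,p_2,\ldots\in\mathcal P_\g$, the seminorm
\begin{equation}\label{eq:cnp}
p\coloneqq\sup_{j\geq1}\frac{p_j}{1+\sup_{B_j}p_j}
\end{equation}
is bounded on every $B_n$. Therefore $p\in\mathcal P_\g$, and $p$ dominates a positive multiple of each $p_j$.

\step1 We show that, for all bounded sets $\mathcal B\subset C^k(I,\g)$ and $D\subset\g$, the set
\[
\{\Ad(\Evol(\xi)(t))x\colon\ \xi\in\mathcal B,\ t\in I,\ x\in D\}
\]
is bounded. The curves $u\mapsto\lambda\xi(a+(b-a)u)$, with $\xi\in\mathcal B$, $0\leq a\leq b\leq1$, and $\lambda\in I$, form a bounded set $\mathcal B'\subset C^k(I,\g)$. Set $S_j\coloneqq\evol(j^{-1}\mathcal B')$. We have
\[
\Evol(\xi)(a)^{-1}\Evol(\xi)(b)=\evol\big(u\mapsto(b-a)\xi(a+(b-a)u)\big).
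\]
Dividing $[0,t]$ into $j$ equal parts, we see that $\Evol(\xi)(t)$ is a product of $j$ elements of $S_j$. It is thus enough to find one $j$ such that $\Ad(S_j)D'$ is bounded for every bounded set $D'$.

Assume that there is none. Then, for every $j$, there are a bounded set $D_j$ and a seminorm $p_j\in\mathcal P_\g$ which is unbounded on $\Ad(S_j)D_j$. The seminorm $p$ of \eqref{eq:cnp} is unbounded on all these sets. By continuity of $\Ad\colon G\times\g\to\g$ at $(e,0)$, there are a neighborhood $U$ of $e$ and $q\in\mathcal P_\g$ such that $p(\Ad(g)x)\leq q(x)$ for all $g\in U$, $x\in\g$. By Theorem \ref{th:known}(i), $S_j\subset U$ for large $j$. Then $p$ is bounded on $\Ad(S_j)D_j$, a contradiction.

\step2 We show that, for all bounded sets $\mathcal B,\mathcal D\subset C^k(I,\g)$ and every neighborhood $U$ of $e$, there exists $\eps>0$ such that
\begin{equation}\label{eq:perturb}
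\evol(\xi+\eps\zeta)\in U\evol(\xi)\qquad\forall\xi\in\mathcal B,\ \forall\zeta\in\mathcal D.
\end{equation}
Let $\eta\coloneqq\Evol(\xi)$. The identity $\delta(\tilde\eta\eta^{-1})=\Ad(\eta)(\delta\tilde\eta-\delta\eta)$ yields
\[
\evol(\xi+\eps\zeta)=\evol(\eps\Ad(\eta)\zeta)\,\evol(\xi).
\]
For $i\leq k$, the $i$-th derivative of $\Ad(\eta)\zeta$ is $\Ad(\eta)\zeta_i$, where $\zeta_0\coloneqq\zeta$ and $\zeta_{i+1}\coloneqq\zeta_i'+[\xi,\zeta_i]$. As the bracket is continuous, the values of $\zeta_0,\ldots,\zeta_k$ stay in a bounded set when $\xi\in\mathcal B$ and $\zeta\in\mathcal D$. By Step 1, the curves $\Ad(\eta)\zeta$ form a bounded subset of $C^k(I,\g)$. Now \eqref{eq:perturb} follows from Theorem \ref{th:known}(i).

\step3 Let $U_0$ be a neighborhood of $e$, and choose neighborhoods $U_n$ of $e$ with $U_nU_n\subset U_{n-1}$. The sets
\[
\mathcal B_n\coloneqq\{\zeta\in C^k(I,\g)\colon\ \zeta^{(k)}(I)\subset B_n,\ \ \zeta^{(i)}(0)\in B_n\text{ for }i<k\}
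\]
are bounded. Choose $\eps_n>0$ recursively by applying Step 2 to $\mathcal B=\sum_{j<n}\eps_j\mathcal B_j$, $\mathcal D=\mathcal B_n$, and $U=U_n$ (the empty sum is $\{0\}$). Then
\begin{equation}\label{eq:sumsmall}
\evol\Big(\sum_{n\leq N}\eps_n\mathcal B_n\Big)\subset U_N\cdots U_1\subset U_0\qquad\forall N\geq1.
\end{equation}

\step4 The set $W\coloneqq\bigcup_N\sum_{n\leq N}\frac{\eps_n}2B_n$ is absolutely convex and absorbs bounded sets, so it is a neighborhood of $0$. Let $\xi\in C^{k+1}(I,\g)$ satisfy $\xi^{(i)}(I)\subset W$ for all $i\leq k$. We claim that $\xi\in\sum_{n\leq N}\eps_n\mathcal B_n$ for some $N$.

Choose $n_0$ with $\xi^{(k+1)}(I)\subset B_{n_0}$. Let $\ell$ be the piecewise affine interpolation of $\xi^{(k)}$ on a partition of mesh at most $\eps_{n_0}/2$. Then $\xi^{(k)}-\ell$ takes values in $\frac{\eps_{n_0}}2B_{n_0}$. Decompose the finitely many nodal values of $\ell$ according to the definition of $W$, and interpolate each summand. This gives a finite sum $\ell=\sum_n\ell_n$, with $\ell_n$ continuous and $\ell_n(I)\subset\frac{\eps_n}2B_n$. After adding $\xi^{(k)}-\ell$ to $\ell_{n_0}$, we have $\xi^{(k)}=\sum_n\ell_n$ and $\ell_n(I)\subset\eps_nB_n$. Decomposing also the values $\xi^{(i)}(0)\in W$, $i<k$, and integrating $k$ times, we obtain the claim.

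By \eqref{eq:sumsmall}, $\evol(\xi)\in U_0$. Thus $\evol$ is continuous at $0$ on $C^{k+1}(I,\g)$, and we conclude by Theorem \ref{th:known}(ii).
\end{proof}

\section{Developments in sequence spaces}\label{sec:alg}

We now construct an algebra to which Theorem \ref{th:gen} and Proposition \ref{prop:semi} apply, and for which their conclusions cannot be improved to continuity.

\subsection{A filtration of the tensor algebra}

Let $V$ be a finite-dimensional vector space and let $T_m(V)\coloneqq V^{\otimes m}$, for $m\geq1$. We write the product of $\bigoplus_{m\geq1}T_m(V)$ by juxtaposition. In any associative algebra, we set
\[
\Sym(x_1,\ldots,x_l)\coloneqq\frac1{l!}\sum_{\pi}x_{\pi(1)}\cdots x_{\pi(l)},
\]
where $\pi$ ranges over the permutations of $\{1,\ldots,l\}$.

\begin{Definition}\label{def:filt}
For $c\in\N$, the subspaces $F_m^c(V)\subset T_m(V)$ are defined by recursion on $m$. We set $F_1^c(V)\coloneqq V$. For $m\geq2$, the space $F_m^c(V)$ is spanned by the elements
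\[
x_1x_2\quad(l=2)\qquad\text{and}\qquad\Sym(x_1,\ldots,x_l)\quad(l\geq2),
\]
where $x_i\in F_{m_i}^{c_i}(V)$, $\ m_1+\cdots+m_l=m$, and $\ m+c_1+\cdots+c_l\leq c$.
\end{Definition}

One may think of $c$ as a cost: every operation costs the degree of its result. By induction on $m$, the spaces $F_m^c(V)$ increase with $c$ and equal $T_m(V)$ for large $c$. Moreover, the algebra homomorphism induced by a linear map $V\to V'$ sends $F^c_m(V)$ into $F_m^c(V')$.

\begin{Lemma}\label{lem:count}
For every $L\in\N$, there exists $m\geq1$ such that $F_m^{Lm}(\R^2)\neq T_m(\R^2)$.
\end{Lemma}
\begin{proof}
\step1 We define formal \emph{expressions} $E$, each with a degree $m(E)$, a cost $c(E)$, and a height. The two basis vectors of $\R^2$ are expressions of degree $1$, cost $0$, and height $0$. Every other expression is either an ordered pair $(E_1,E_2)$ or a multiset $\{E_1,\ldots,E_l\}$, $l\geq2$, of expressions already constructed. Its height exceeds the largest height of the $E_i$ by one, and
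\begin{equation}\label{eq:cost}
m(E)\coloneqq\sum_im(E_i),\qquad c(E)\coloneqq m(E)+\sum_ic(E_i).
\end{equation}
Evaluate pairs by the product and multisets by $\Sym$. By multilinearity and induction on $m$, the space $F_m^c(\R^2)$ is spanned by the values of the expressions of degree $m$ and cost at most $c$.

\step2 Fix $u\in(0,1)$. We show that $\sum_Eu^{c(E)}<+\infty$. For $t\in(0,1]$, let
\[
Z(t)\coloneqq\sum_Et^{m(E)}u^{c(E)}\in(0,+\infty],
\]
and let $Z_h(t)$ be the same sum restricted to heights at most $h$. By \eqref{eq:cost}, a composite expression satisfies
\[
t^{m(E)}u^{c(E)}=\prod_i(tu)^{m(E_i)}u^{c(E_i)}.
\]
Bounding the sum over multisets by the sum over ordered tuples, we get
\[
Z_0(t)=2t,\qquad Z_{h+1}(t)\leq2t+Z_h(tu)^2+\sum_{l\geq2}Z_h(tu)^l.
\]
If $Z_h(t)\leq3t$ for all $t\leq1/27$, then $Z_{h+1}(t)\leq2t+3(3t)^2\leq3t$ for these $t$. Hence $Z(t)<+\infty$ for $t\leq1/27$.

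For arbitrary $t\in(0,1]$, the sum over all finite multisets equals $\prod_E\big(1-(tu)^{m(E)}u^{c(E)}\big)^{-1}$. Since $(1-z)^{-1}\leq\exp(z/(1-u))$ for $0\leq z\leq u$, we obtain
\[
Z(t)\leq2+Z(tu)^2+\exp\Big(\frac{Z(tu)}{1-u}\Big).
\]
So $Z(t)$ is finite whenever $Z(tu)$ is. As $u^N\leq1/27$ for some $N$, we conclude that $Z(1)<+\infty$.

\step3 Choose $u\in(0,1)$ with $u^{-L}<2$. By Steps 1 and 2,
\[
\dim F_m^{Lm}(\R^2)\leq\#\{E\colon c(E)\leq Lm\}\leq Z(1)\,u^{-Lm}.
\]
For large $m$, this is smaller than $2^m=\dim T_m(\R^2)$.
\end{proof}

For $\gamma\in L^1(I,V)$, set
\[
\Sigma_m(\gamma)\coloneqq\int_{0\leq t_1\leq\cdots\leq t_m\leq1}\gamma(t_1)\cdots\gamma(t_m)\,dt_1\cdots dt_m\in T_m(V).
\]
For $n\geq1$, let $V_n\coloneqq\R^{n+1}$, with standard basis $z_0,\ldots,z_n$.

\begin{Proposition}\label{prop:curve}
Let $L\in\N$ and $s\in\R\setminus\{0\}$. There exists $m\geq1$ such that, for all sufficiently large $n$, the curve $\gamma_n(t)\coloneqq\sum_{j=0}^ne^{jst}z_j$ satisfies $\Sigma_m(\gamma_n)\notin F_m^{Lm}(V_n)$.
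\end{Proposition}
\begin{proof}
Take $m$ as in Lemma \ref{lem:count}, and let
\[
\Omega\coloneqq\{\gamma\in L^1(I,\R^2)\colon\ \Sigma_m(\gamma)\notin F_m^{Lm}(\R^2)\}.
\]
This set is open, because $\Sigma_m$ is continuous on $L^1(I,\R^2)$. To see that it is not empty, let $v_1,\ldots,v_m\in\R^2$ and $a_1,\ldots,a_m\in\R$, and let $\gamma$ equal $ma_jv_j$ on $(\frac{j-1}m,\frac jm)$. Then $\Sigma_m(\gamma)$ is a polynomial in $a_1,\ldots,a_m$, and the coefficient of $a_1\cdots a_m$ is $v_1\cdots v_m$. If $\Omega$ were empty, all these coefficients would lie in $F_m^{Lm}(\R^2)$, against the choice of $m$.

By the Weierstrass theorem, the polynomials in $e^{st}$ are dense in $L^1(I)$. So $\Omega$ contains a curve $\gamma(t)=\sum_{j=0}^de^{jst}y_j$, with $y_j\in\R^2$. For $n\geq d$, define a linear map $V_n\to\R^2$ by $z_j\mapsto y_j$ for $j\leq d$ and $z_j\mapsto0$ for $j>d$. The induced homomorphism sends $\Sigma_m(\gamma_n)$ to $\Sigma_m(\gamma)$, and $F_m^{Lm}(V_n)$ into $F_m^{Lm}(\R^2)$. The claim follows.
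\end{proof}

\subsection{Two locally convex topologies on one algebra}

For $n\geq1$, let $N_n\coloneqq\bigoplus_{m=1}^nT_m(V_n)$, where products of degree greater than $n$ are set equal to $0$. This is a finite-dimensional nilpotent algebra. Choose a basis $\mathbf B_n$ of $N_n$ adapted to the filtration. That is, each $b\in\mathbf B_n$ has a degree $m(b)\geq1$ and a cost $c(b)\in\N$, and
\[
F_m^c(V_n)=\operatorname{span}\{b\in\mathbf B_n\colon\ m(b)=m,\ c(b)\leq c\}\qquad\forall m\leq n,\ \forall c\in\N.
\]
In particular, $c(b)=0$ if $m(b)=1$. For integers $r\geq1$ and $k\geq0$, define a norm on $N_n$ by
\begin{equation}\label{eq:norm}
\Big|\sum_bx_b\,b\Big|_{r,k}\coloneqq\sum_br^{\,km(b)+c(b)}|x_b|.
\end{equation}
Let $A_n$ be the algebra, under the entrywise product, of the sequences $x=(x(r))_{r\geq1}$ in $N_n$ such that
\[
\|x\|_{n,k}\coloneqq\sum_{r\geq1}|x(r)|_{r,k}<+\infty\qquad\forall k\in\N.
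\]
As a Fr\'echet space, $A_n$ is the space of rapidly decreasing sequences in $N_n$. What matters is the way in which its norms are numbered.

\begin{Lemma}\label{lem:loss}
For every $n$ there exists $C_n\geq1$ such that, for all $k\in\N$, $l\geq2$, and $x_1,\ldots,x_l\in A_n$,
\[
\|x_1x_2\|_{n,k}\leq C_n\|x_1\|_{n,k+1}\|x_2\|_{n,k+1},\qquad
\|\Sym(x_1,\ldots,x_l)\|_{n,k}\leq C_n\prod_{i=1}^l\|x_i\|_{n,k+1}.
\]
\end{Lemma}
\begin{proof}
Let $b_1,\ldots,b_l\in\mathbf B_n$, and let $y$ be either $\Sym(b_1,\ldots,b_l)$ or, if $l=2$, the product $b_1b_2$. Set $m\coloneqq\sum_im(b_i)$ and $c\coloneqq m+\sum_ic(b_i)$. If $m>n$, then $y=0$. Otherwise $y\in F_m^c(V_n)$, and so
\[
|y|_{r,k}\leq|y|_{1,0}\,r^{km+c}=|y|_{1,0}\prod_ir^{(k+1)m(b_i)+c(b_i)}=|y|_{1,0}\prod_i|b_i|_{r,k+1}.
\]
Only finitely many tuples have $m\leq n$, so the numbers $|y|_{1,0}$ are bounded by some $C_n\geq1$. Since \eqref{eq:norm} is a weighted $\ell^1$ norm, the estimate extends by multilinearity to arbitrary elements of $N_n$. We conclude by summing over $r$.
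\end{proof}

From now on,
\[
A\coloneqq\bigoplus_{n\geq1}A_n,\qquad A_{\leq N}\coloneqq\bigoplus_{n\leq N}A_n,
\]
with the componentwise product. Every element of $A$ is nilpotent. We denote by $\tau_{LF}$ the locally convex direct sum topology on $A$. It is defined by the seminorms $\sum_nw_n\|x_n\|_{n,k_n}$, with arbitrary $w_n\geq1$ and $k_n\in\N$. We denote by $\tau_W$ the weaker topology defined by the directed family
\[
p_{k,w}(x)\coloneqq\sum_{n\geq1}w_n\|x_n\|_{n,k},\qquad k\in\N,\quad w=(w_n)_{n\geq1},\ w_n\geq1.
\]

\begin{Proposition}\label{prop:same}
Every $\tau_W$-bounded set is contained in some $A_{\leq N}$. The topologies $\tau_W$ and $\tau_{LF}$ have the same bounded sets, the same convergent sequences, and the same smooth curves.
\end{Proposition}
\begin{proof}
Suppose that, for infinitely many $n$, a set $B$ contains an element $x^n$ whose $n$-th component $x_n^n$ is not zero. If $w_n\|x_n^n\|_{n,0}\geq n$ for these $n$, then $p_{0,w}$ is unbounded on $B$. This proves the first claim. The others follow because, for both topologies, $A_{\leq N}$ is closed and carries the product topology.
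\end{proof}

The next notion describes the maps that remain smooth for $\tau_W$. On $A_n^d$ and $A^d$ we use the sums of the norms of the $d$ entries.

\begin{Definition}
A map $f\colon A^d\to A$ has \emph{order one} if $f(x)=(f_n(x_n))_{n\geq1}$, where each $f_n\colon A_n^d\to A_n$ is a finite sum of maps $x\mapsto M(x,\ldots,x)$ of the following kind: $M$ is $l$-linear for some $l\geq1$ and, for some constant $C_M$,
\[
\|M(x_1,\ldots,x_l)\|_{n,k}\leq C_M\prod_{i=1}^l\|x_i\|_{n,k+1}\qquad\forall k\in\N.
\]
\end{Definition}

\begin{Lemma}\label{lem:smooth}
Every map of order one is smooth with respect to $\tau_W$.
\end{Lemma}
\begin{proof}
There are constants $K_n\geq1$ such that $\|f_n(x)\|_{n,k}\leq K_n\|x\|_{n,k+1}$ whenever $\|x\|_{n,k+1}\leq1$. Given $w$, set $w_n'\coloneqq K_nw_n$. Then
\[
p_{k+1,w'}(x)\leq1\quad\Longrightarrow\quad p_{k,w}(f(x))\leq p_{k+1,w'}(x),
\]
so $f$ is continuous at $0$.

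Now let $x\in(A_{\leq N})^d$, and let $Q$ be the continuous projection which deletes the first $N$ components. We have $f(y)=\sum_{n\leq N}f_n(y_n)+f(Qy)$. Each $f_n$ is continuous and $Qx=0$. Hence $f$ is continuous at $x$.

Finally, the directional derivative exists and equals $df(x,y)=(df_n(x_n,y_n))_{n\geq1}$. This is a map of order one on $A^{2d}$, so it is continuous. By induction on $r$, all maps of order one are $C^r$.
\end{proof}

For $t\in\R$, the linear map $z_j\mapsto e^{jt}z_j$ of $V_n$ induces an automorphism $\alpha_t$ of $N_n$. We let $\alpha_t$ act entrywise on each $A_n$, and hence on $A$.

\begin{Proposition}\label{prop:A}
Let $A$ be endowed with $\tau_W$. Then the following hold.
\begin{enumerate}[(i)]
\item The product is continuous. For arbitrary real numbers $a_l$, the map $x\mapsto\sum_{l\geq1}a_lx^l$ is smooth on $A$.
\item $A$ has sequentially equicontinuous products.
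\item The map $\R\times A\to A$, $(t,x)\mapsto\alpha_tx$, is well defined and smooth.
\end{enumerate}
\end{Proposition}
\begin{proof}
\emph{(i)} We have $x^l=\Sym(x,\ldots,x)$, and $x^l=0$ on $A_n$ if $l>n$. By Lemma \ref{lem:loss}, the product and the power series have order one. Hence Lemma \ref{lem:smooth} applies.

\emph{(ii)} Let $\mathbf x_j\to0$ in $\ell^\infty(A)$. The entries of all the $\mathbf x_j$ form a bounded set, which lies in some $A_{\leq N}$ by Proposition \ref{prop:same}. Thus $\mu_m(\mathbf x_j)=0$ for $m>N$, and the maps $\mu_1,\ldots,\mu_N$ are continuous.

\emph{(iii)} Let $R$ be a linear endomorphism of $N_n$ which preserves every $F_m^c(V_n)$. By \eqref{eq:norm}, $|Rb|_{r,k}\leq|Rb|_{1,0}\,|b|_{r,k}$ for $b\in\mathbf B_n$. Therefore
\begin{equation}\label{eq:R}
\|Rx\|_{n,k}\leq\Big(\max_{b\in\mathbf B_n}|Rb|_{1,0}\Big)\|x\|_{n,k}\qquad\forall x\in A_n,\ \forall k\in\N.
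\end{equation}
This applies to $\alpha_t$, to $\Lambda\coloneqq\frac d{dt}\alpha_t|_{t=0}$, and to $h^{-1}(\alpha_{t+h}-\alpha_t)-\alpha_t\Lambda$. The constants in \eqref{eq:R} can be absorbed into the weights $w_n$. It follows that $\Lambda$ is continuous on $A$, that $\{\alpha_t\}$ is equicontinuous for $t$ in bounded sets, and that $\frac d{dt}\alpha_tx=\alpha_t\Lambda x$ for every $x\in A$. Hence $(t,x)\mapsto\alpha_tx$ is continuous, and its derivative in the direction $(s,y)$ is $\alpha_t(s\Lambda x+y)$. Smoothness follows by induction.
\end{proof}

\subsection{Relationship with the Whitney topology}

Let $\mathcal W$ be the space $C_c^\infty(\R)$ with the Whitney $C^\infty$ topology, which is defined by the seminorms
\[
f\mapsto\sum_{i\in\mathbb Z}w_i\,\|f\|_{C^k([3i,3i+3])},\qquad k\in\N,\ w_i\geq1.
\]
It is the projective limit of the strict LB-spaces $C_c^k(\R)$, $k\in\N$, and is therefore complete.

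\begin{Proposition}\label{prop:whitney}
There is a complete locally convex space $Y\neq\{0\}$ such that $\mathcal W\cong(A,\tau_W)\times Y$. In particular, $(A,\tau_W)$ is complete.
\end{Proposition}
\begin{proof}
Enumerate by $i\in\N$ the pairs $(n,b)$ with $b\in\mathbf B_n$. For the $i$-th pair, set $m_i\coloneqq m(b)$ and $c_i\coloneqq c(b)$, and let $x_{i,r}$ be the $b$-coordinate of $x_n(r)$. Since every $\mathbf B_n$ is finite, $\tau_W$ is defined by the seminorms
\[
\sum_iw_i\,q_{i,k}(x),\qquad\text{where}\quad q_{i,k}(x)\coloneqq\sum_{r\geq1}r^{km_i+c_i}|x_{i,r}|.
\]
Choose $\chi,\psi\in C_c^\infty((0,3))$ such that the integer translates of $\chi$ sum to $1$ and $\psi=1$ on the support of $\chi$. Define
\begin{align*}
(Jx)(\theta)&\coloneqq\sum_i\chi(\theta-3i)\sum_{r\geq1}r^{c_i}x_{i,r}\cos(2\pi r^{m_i}\theta),\\
(Pf)_{i,r}&\coloneqq2r^{-c_i}\int_\R f(\theta)\,\psi(\theta-3i)\cos(2\pi r^{m_i}\theta)\,d\theta.
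\end{align*}
Termwise differentiation in the first formula, and $k+2$ integrations by parts in the second, give
\[
\|Jx\|_{C^k([3i,3i+3])}\leq C\,q_{i,k}(x),\qquad q_{i,k}(Pf)\leq C\,\|f\|_{C^{k+2}([3i,3i+3])},
\]
with $C$ depending only on $k$. So $J\colon(A,\tau_W)\to\mathcal W$ and $P\colon\mathcal W\to(A,\tau_W)$ are well defined and continuous. For every continuous $1$-periodic function $g$, we have $\int_\R\chi(\theta-3i)g(\theta)d\theta=\int_0^1g$. Orthogonality of the cosines then shows that $PJ$ is the identity. We conclude by taking $Y\coloneqq\ker P$, which contains the functions supported in $(-\infty,0)$.
\end{proof}

\section{Application to the regularity problem}\label{sec:appl}

By Propositions \ref{prop:A}(i) and \ref{prop:whitney}, the algebra $(A,\tau_W)$ satisfies Assumption \ref{ass:A}, the inverse of $1+x$ being $1+\sum_{l\geq1}(-x)^l$. In view of Proposition \ref{prop:A}(iii), we obtain two Lie groups
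\[
G\coloneqq1+A,\qquad H\coloneqq G\rtimes_\alpha\R.
\]
As manifolds, they are the complete locally convex spaces $A$ and $A\times\R$.

\begin{Theorem}\label{th:main}
The following statements hold.
\begin{enumerate}[(i)]
\item $G$ and $H$ are $C^0$-semiregular and conveniently regular. Their evolution maps are sequentially continuous for the $C^0$ topology.
\item The map $\exp_G\colon A\to G$ is a diffeomorphism.
\item The map $\evol_G\colon C^\infty(I,A)\to G$ is discontinuous at every point.
\item The map $\exp_H\colon A\times\R\to H$ is discontinuous at every point.
\end{enumerate}
In particular, neither $G$ nor $H$ is regular.
\end{Theorem}
\begin{proof}
Part \emph{(i)} follows from Proposition \ref{prop:A}, Theorem \ref{th:gen}, and Proposition \ref{prop:semi}. By \eqref{eq:dyson}, $\exp_G(x)=1+\sum_{l\geq1}x^l/l!$. Its inverse is $1+x\mapsto\sum_{l\geq1}(-1)^{l+1}x^l/l$, and both maps are smooth by Proposition \ref{prop:A}(i). This proves \emph{(ii)}. For the remaining parts, we fix the continuous norm $p(x)\coloneqq\sum_n\|x_n\|_{n,0}$.

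\step1 We construct small perturbations with large evolution. Let $s\neq0$, $k\in\N$, and $N\geq1$ be given, and set $L\coloneqq k+1$. By Proposition \ref{prop:curve}, there exist $m$ and $n>\max\{m,N\}$ such that
\[
y\coloneqq\Sigma_m(\gamma)\notin F_m^{Lm}(V_n),\qquad\text{where}\quad\gamma(t)\coloneqq\alpha_{st}(z_0+\cdots+z_n).
\]
Hence $y_b\neq0$ for some $b\in\mathbf B_n$ with $m(b)=m$ and $c(b)\geq Lm+1$.

For $r\geq1$, let $x^r\in A_n$ be the sequence whose $r$-th entry is $r^{-L}(z_0+\cdots+z_n)$ and whose other entries vanish. Set $\xi^r(t)\coloneqq\alpha_{st}x^r$. The only nonzero entry of $\xi^r(t)$ is $r^{-L}\gamma(t)$, which has degree $1$ and cost $0$. Therefore, for every $w$ and every $i\in\N$,
\begin{equation}\label{eq:small}
\sup_{t\in I}p_{k,w}\big(\partial_t^i\xi^r(t)\big)=\frac{w_n}{r}\,\sup_{t\in I}|\gamma^{(i)}(t)|_{1,0}\longrightarrow0\qquad\text{as }r\to+\infty.
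\end{equation}

Now let $\xi$ be any continuous curve in $A_{\leq N}$. The product is componentwise and $n>N$. So, by \eqref{eq:dyson}, the $r$-th entry of the $n$-th component of $\evol_G(\xi+\xi^r)-1$ is $\sum_{j=1}^nr^{-Lj}\Sigma_j(\gamma)$. Its $b$-coordinate is $r^{-Lm}y_b$. By \eqref{eq:norm},
\begin{equation}\label{eq:large}
p\big(\evol_G(\xi+\xi^r)-1\big)\geq r^{c(b)-Lm}|y_b|\geq r\,|y_b|\longrightarrow+\infty.
\end{equation}

\step2 We prove \emph{(iii)}. Let $\xi\in C^\infty(I,A)$. By Proposition \ref{prop:same}, $\xi(I)\subset A_{\leq N}$ for some $N$. Every neighborhood of $\xi$ contains one which is defined by a single seminorm $p_{k,w}$ and by finitely many derivatives. Apply Step 1 with these $k$ and $N$, and with $s=1$. By \eqref{eq:small}, the neighborhood contains $\xi+\xi^r$ for all large $r$. By \eqref{eq:large}, the function $p(\evol_G(\cdot)-1)$ is unbounded on it. Hence $\evol_G$ is not continuous at $\xi$.

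\step3 We prove \emph{(iv)}. Every non-empty open subset of $A\times\R$ contains a set
\[
\{(x+x',s)\colon\ p_{k,w}(x')<\eps\},
\]
for some $N$, $x\in A_{\leq N}$, $s\neq0$, $k$, $w$, and $\eps>0$. Apply Step 1 with these $s$, $k$, $N$, and with $\xi(t)\coloneqq\alpha_{st}x$. By \eqref{eq:small}, the open set contains $(x+x^r,s)$ for all large $r$. By \eqref{eq:expH},
\[
\exp_H(x+x^r,s)=\big(\evol_G(\xi+\xi^r),s\big).
\]
The function $(g,s)\mapsto p(g-1)$ is continuous on $H$. By \eqref{eq:large}, its composition with $\exp_H$ is unbounded on every non-empty open set. Hence $\exp_H$ is nowhere continuous. Since $\exp_H$ is the restriction of $\evol_H$ to constant curves, $H$ is not regular.
\end{proof}

\begin{Corollary}\label{cor:whitney}
The space $C_c^\infty(\R)$, with the Whitney topology, carries two Lie group structures which have, respectively, the properties of $G$ and of $H$ stated in Theorem \ref{th:main}.
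\end{Corollary}
\begin{proof}
Let $Y$ be as in Proposition \ref{prop:whitney}. By the Hahn--Banach theorem, $Y\cong\R\times Y'$ for a closed hyperplane $Y'$. The additive groups $Y$ and $Y'$ are $C^0$-regular, with $\evol(\xi)=\int_0^1\xi$. Hence $G\times Y$ and $H\times Y'$ have the required properties, and both are diffeomorphic to $\mathcal W$.
\end{proof}

\begin{Corollary}\label{cor:two}
The abstract group $1+A$ carries two Lie group structures, both modelled on complete spaces and having the same convergent sequences and the same smooth curves, of which exactly one is regular.
\end{Corollary}
\begin{proof}
By Proposition \ref{prop:same} and Theorem \ref{th:main}, it suffices to show that $\tau_{LF}$ makes $1+A$ a regular Lie group. Let $|\cdot|$ be a submultiplicative norm on $N_n$. The norms $\sum_rr^k|x(r)|$, $k\in\N$, are submultiplicative and define the topology of $A_n$. Sums over $n$ of such norms, with weights $w_n\geq1$, are submultiplicative and define $\tau_{LF}$. Hence $\R\oplus(A,\tau_{LF})$ is a complete locally m-convex algebra. Its unit group is open and is isomorphic to $\R^\times\times(1+A)$. This group is regular by the theorem recalled in Remark \ref{rem:mconvex}, and so is its direct factor $1+A$.
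\end{proof}

\begin{Remark}
Theorem \ref{th:main} shows that several known statements cannot be strengthened.
\begin{enumerate}[(1)]
\item For every $k\in\N\cup\{\infty\}$, the group $G$ is $C^k$-semiregular and not $C^k$-regular. So, in \cite[Corollary D]{Hanusch2}, Fr\'echet spaces cannot be replaced by complete locally convex spaces, even if $\evol$ is assumed sequentially continuous and $\exp$ is assumed to be a diffeomorphism.
\item The maps $1+x\mapsto1+x_n(r)$ are smooth homomorphisms from $G$ to finite-dimensional Lie groups, and they separate points. So the continuity hypothesis in \cite[Theorem F]{Gloeckner} cannot be omitted.
\item By Corollary \ref{cor:whitney}, Theorem \ref{th:LB} does not extend to countable projective limits of complete LB-spaces.
\end{enumerate}
\end{Remark}

\begin{Remark}
The model spaces of our examples are not bornological. We do not know whether a semiregular Lie group modelled on a strict LF-space must be regular. Nor do we know whether Theorem \ref{th:LB} holds for $k=\infty$; Step 4 of its proof uses that $k$ is finite.
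\end{Remark}

\begin{thebibliography}{99}

\bibitem{Chen}
K.-T. Chen. Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula. \emph{Ann. of Math.}, 65:163--178, 1957.

\bibitem{Dahmen}
R. Dahmen. Regularity in Milnor's sense for ascending unions of Banach--Lie groups. \emph{J. Lie Theory}, 24:545--560, 2014.

\bibitem{FR}
S. Federico and M. Rosestolato. $C_0$-sequentially equicontinuous semigroups: theory and applications. arXiv preprint, December 2015.

\bibitem{Gloeckner}
H. Gl\"ockner. Regularity properties of infinite-dimensional Lie groups, and semiregularity. arXiv:1208.0715.

\bibitem{GN}
H. Gl\"ockner and K.-H. Neeb. When unit groups of continuous inverse algebras are regular Lie groups. \emph{Studia Math.}, 211:95--109, 2012.

\bibitem{GNbook}
H. Gl\"ockner and K.-H. Neeb. \emph{Infinite-Dimensional Lie Groups}. arXiv:2602.12362.

\bibitem{HS}
Z. Han and F. Saluta. Completeness of the model space does not force regularity for infinite-dimensional Lie groups. arXiv:2607.28557.

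\bibitem{Hanusch1}
M. Hanusch. Regularity of Lie groups. arXiv:1711.03508.

\bibitem{Hanusch2}
M. Hanusch. Differentiability of the evolution map and Mackey continuity. arXiv:1812.08777.

\bibitem{KM}
A. Kriegl and P. W. Michor. \emph{The Convenient Setting of Global Analysis}. American Mathematical Society, 1997.

\bibitem{Milnor}
J. Milnor. Remarks on infinite-dimensional Lie groups. In \emph{Relativity, Groups and Topology II (Les Houches, 1983)}, pages 1007--1057. North-Holland, 1984.

\bibitem{Neeb}
K.-H. Neeb. Towards a Lie theory of locally convex groups. \emph{Japan. J. Math.}, 1:291--468, 2006.

\bibitem{Smith}
M. K. Smith. Universal enveloping algebras with subexponential but not polynomially bounded growth. \emph{Proc. Amer. Math. Soc.}, 60:22--24, 1976.

\bibitem{Zelazko}
W. \.Zelazko. Concerning entire functions in $B_0$-algebras. \emph{Studia Math.}, 110:283--290, 1994.

\end{thebibliography}

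\end{document}
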